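# First-Order Transitions of Spin-1 Bosons in an Optical Lattice Beyond Mean-Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory predicts that the magnetization of a polar spin-1 Mott insulator jumps when a Zeeman field drives it from the nematic (NM) phase into the partially magnetic (PM) or fully magnetic (FM) phase. We prove that this jump occurs in the quantum model itself, with nearest-neighbor couplings on the cubic lattice, when the spin-dependent exchange $\Delta$ is sufficiently small compared with the bilinear exchange $|J|$. The result covers every positive ratio of the quadratic Zeeman energy to $\Delta$, and all temperatures $0\le k_BT\le\sqrt{|J|\Delta}$. The position and height of the jump tend to their mean-field values as $\Delta/|J|\to0$. At intermediate fixed magnetization we prove phase separation. The proof needs no reflection positivity, no symmetry between the phases, and no spectral gap.

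## I. Introduction

Spin-1 bosons in a deep optical lattice, with one atom per site, realize a quantum magnet with bilinear and biquadratic exchange $J$ and $K$ [1]. Polar atoms have $K<J<0$. When the two scattering lengths are close, as in $^{23}$Na, the difference $\Delta=J-K$ is small compared with $|J|$.

Chung and Yip [2] obtained the mean-field phase diagram of this magnet with linear and quadratic Zeeman energies $\lambda$ and $Q$. Their main prediction is a first-order transition out of the NM phase, with phase separation at fixed magnetization. For coordination number $z=6$ and zero temperature, their results are:

| Regime | Transition | Field | Magnetization jump |
|---|---|---|---|
| $8Q<z\Delta$ | NM to PM | $\sqrt{8Qz\Delta}$ | $\sqrt{8Q/z\Delta}$ |
| $8Q\ge z\Delta$ | NM to FM | $4Q+z\Delta/2$ | $1$ |

Later studies of the quadratic Zeeman effect used effective field theory and one-dimensional numerics at zero magnetization [3], dynamical mean-field theory [4], and quantum Monte Carlo in two dimensions [5]. We know of no proof of these transitions. Even an accurate estimate of the free energy does not give one, since an arbitrarily small correction can round off a corner.

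The usual rigorous methods do not apply when $Q\sim\Delta\ll|J|$. The proofs of nematic order by reflection positivity require $|J|\le|K|/2$ [6]. The semiclassical method of Ref. [7] requires reflection positivity and large spin. Quantum Pirogov–Sinai theory treats small perturbations of classical models with finitely many ground states [8], whereas the mean-field PM states form a continuous family. Results on ferromagnetic order [9,10] concern phases related by a symmetry.

In this paper we prove that the magnetization has a true discontinuity in both regimes of the table, including their common boundary. We also exclude stripes of any fixed period, for which Ref. [2] gave a heuristic argument.

The method is a variational Peierls argument. We measure only the large interfaces of a state, cut them out, and glue each remaining domain into an equilibrium state at a slightly shifted value of $Q$. This compares bulk free energies without computing them. The induction on contour size is in the spirit of Zahradník, and the coarse graining in that of Lebowitz, Mazel and Presutti [11]. The choice of cut follows De Giorgi's slicing method [12]. We also borrow a tomographic estimator [13] and the path comparison method [14].

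Section II defines the model and states the theorem. Section III sets up the variational treatment. Section IV derives the phase diagrams at fixed field and at fixed magnetization, and Sec. V concludes. Three lemmas are proved in the appendices.

## II. Model

On a three-dimensional cubic torus $\Lambda$, consider

$$\sum_{\langle ij\rangle}\left[J\,\mathbf S_i\cdot\mathbf S_j+K(\mathbf S_i\cdot\mathbf S_j)^2\right]+\sum_i\left[4Q\,\eta_i-\lambda S_i^z\right],\qquad \eta_i=(S^z_i)^2 ,$$

and define

$$\xi=\sqrt{\frac{|J|}{\Delta}},\qquad \kappa=\frac{4Q}{3\Delta},\qquad \mu=\frac{\lambda}{3\Delta},\qquad\theta=\frac{k_BT}{\Delta}.$$

The operator $\Pi_{ij}=\mathbf S_i\cdot\mathbf S_j+(\mathbf S_i\cdot\mathbf S_j)^2-1$ exchanges two spins, and $(\mathbf S_i\cdot\mathbf S_j)^2-1$ is three times the singlet projector. Multiply the basis vector $|0\rangle$ by $\sqrt{-1}$. In units of $\Delta$ and up to a constant, the Hamiltonian becomes $H=\sum_b h_b$, where

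$$h_{ij}=\xi^2(1-\Pi_{ij})+w_{ij},\qquad w_{ij}=1-|\Xi\rangle\langle\Xi|+\frac\kappa2(\eta_i+\eta_j)-\frac\mu2(S_i^z+S_j^z)\tag{1}$$

and $|\Xi\rangle=|00\rangle+|{+-}\rangle+|{-+}\rangle$. All off-diagonal elements of $h_b$ are nonpositive.

Let $\mathcal F(\rho)=\operatorname{Tr}\rho H-\theta S(\rho)$, with $S$ the von Neumann entropy. Put $f_\Lambda=\min\mathcal F/|\Lambda|$ and $f=\lim f_\Lambda$. The function $f$ is even and concave in $\mu$. The magnetizations just above and below $\mu$ are $m_\pm(\mu)=-\frac13\partial_\mu^\pm f$. The mean-field values in the table become

$$m_*=\min(1,\sqrt\kappa),\qquad \mu_*=\begin{cases}2\sqrt\kappa,&\kappa\le1,\\1+\kappa,&\kappa\ge1.\end{cases}$$

**Theorem.** *Let $I\subset(0,\infty)$ be compact and $0<\delta<\frac13\min_{\kappa\in I}m_*$. There is $\xi_0$ such that, for all $\xi\ge\xi_0$, $\kappa\in I$ and $0\le\theta\le\xi$, some field $\mu_c$ with $|\mu_c-\mu_*|\le\delta$ has the following properties.*

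*(a) The magnetization is discontinuous at $\mu_c$:*
$$m_-(\mu_c)\le\delta,\qquad m_+(\mu_c)\ge m_*-\delta .$$
*Moreover, $|m_\pm(\mu)|\le\delta$ for $0\le\mu<\mu_c$, and $|m_\pm(\mu)-\min(1,\mu/2)|\le\delta$ for $\mu>\mu_c$.*

*(b) Take the Gibbs states at fixed total magnetization $M$, with $M/|\Lambda|\to m\in[\delta,m_*-\delta]$. At $\theta=0$, take the uniform mixture of ground states in that sector. For every fixed pair of sites $i,j$, however distant,*
$$\limsup_\Lambda|m-m_*\langle\eta_i\rangle|\le\delta^2,\qquad\limsup_\Lambda\langle(\eta_i-\eta_j)^2\rangle\le\delta^2 .$$

Below, $\xi$ is always taken large. The letter $C$ denotes constants that depend only on $I$ and $\delta$.

## III. Variational Treatment

### A. Mean-field potential

For a unit vector $\psi\in\mathbb C^3$, let $W_\mu(\psi)=\langle\psi\psi|w|\psi\psi\rangle$. Let $v$ be the vector of absolute values of its components, so that $W_\mu(\psi)\ge W_\mu(v)$. Put $a=v_+^2+v_-^2$ and $au=v_+^2-v_-^2$, with $u=m_*$ if $a=0$. Then

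$$W_\mu(v)=a\,g_\mu(u)+a(1-a)\left(1-\sqrt{1-u^2}\right)^2,\qquad g_\mu(u)=u^2-\mu u+\kappa .\tag{2}$$

In particular, $\min W_\mu=\min(0,\min_{|u|\le1}g_\mu)$.

Write $W$ and $g$ for these functions at $\mu=\mu_*$. Since $g(u)\ge(u-m_*)^2$ and $m_*>0$,

$$a(1-a)\le CW(v),\qquad (au-am_*)^2\le W(v).\tag{3}$$

The zeros of $W$ are the NM vector $v^0=|0\rangle$ and the magnetic vector $v^1$, which has $a=1$ and $u=m_*$.

### B. Cells and blocks

Set

$$\ell=\lceil\xi^{9/20}\rceil,\quad L=2\ell\lceil\xi/2\ell\rceil,\quad\epsilon=\xi^{-1/20},\quad D=\lceil\ln^7\xi\rceil,\quad R=D\lceil\ln^2\xi\rceil .$$

These choices give

$$\ell^{-1},\ \ \frac{\ell^2\ln\xi}{\xi},\ \ \frac{\xi\ln\xi}{\ell^3},\ \ \frac{\xi^2}{\ell^5}\ \le\ \epsilon,\qquad\quad \epsilon R^4+\frac{R^3}{D^4}\le\frac C{\ln\xi}.\tag{4}$$

Let $\Lambda$ have side $NL$. Divide it into *blocks* of side $L$, and divide these into *cells* of side $\ell$. Distances use the maximum norm, in block units for blocks. Blocks at distance one are adjacent. We write $B^*$ for the union of $B$ and its 26 neighbors, a bar for a spatial average, and

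$$y_B=\min(\bar\eta_{B^*},1-\bar\eta_{B^*}).$$

Any state $\rho$ assigns a random classical vector to each cell $c$ as follows. Measure each spin of $c$ in one of four mutually unbiased bases, chosen independently and uniformly. For the outcome $\varphi_i$, put $\hat\rho_i=4|\varphi_i\rangle\langle\varphi_i|-1$. This is an unbiased estimator of the one-site state [13]. Let $\hat\rho_c$ be its average over $c$. Let $P_c=|\psi_c\rangle\langle\psi_c|$ be a rank-one projector nearest to $\hat\rho_c$ in Hilbert–Schmidt norm, chosen by a fixed rule. Finally, let $v_c$ be the vector of absolute values of $\psi_c$.

Assign each bond $\{i,i+e\}$, with $e$ a positive unit vector, to the block containing $i$. Order the blocks arbitrarily. With $k_b=\langle1-\Pi_b\rangle$, define

$$\mathcal K_B=\frac{\xi^2}{L^3}\sum_{b\in B}k_b,\qquad X_B=\mathcal K_B+\operatorname*{av}_{c\subset B}\mathbb E\,W(v_c),$$

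$$f_B=L^{-3}\Big[\sum_{b\in B}\langle h_b\rangle-\theta\,S(B\,|\,\text{earlier blocks})\Big].$$

Here "av" is the arithmetic mean. We have $0\le X_B\le C\xi^2$ and $L^3\sum_Bf_B=\mathcal F(\rho)$.

**Lemma 1.** *For every state and $|\mu|\le\mu_*+3$,*

$$f_B\ge\tfrac12\mathcal K_B+3\operatorname*{av}_{c\subset B}\mathbb E\,W_\mu(v_c)-C\epsilon,\tag{5}$$

$$|\langle\bar S^z_B-m_*\bar\eta_B\rangle|\le\sqrt{X_B}+C\epsilon(1+X_B),\tag{6}$$

$$\langle y_B\rangle\le C\sum_{B'\subset B^*}X_{B'}+C\epsilon .\tag{7}$$

The proof is in Appendix A. Together with product trial states, Eq. (5) gives

$$|f_\Lambda(\mu)-3\min W_\mu|\le C\epsilon .\tag{8}$$

### C. Gluing two states

For $\alpha\in\{0,1\}$, put $\nu_B^\alpha=\langle|\bar\eta_B-\alpha|\rangle$ and $Y^\alpha_B=X_B+\nu^\alpha_B$. Let $f^{\alpha,\gamma}_\Lambda$ be the free energy per site of

$$H+\gamma\sum_i|\eta_i-\alpha|,\qquad0\le\gamma\le1 .\tag{9}$$

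Up to a constant, this is the original model with a shifted $Q$. For a set $V$ of blocks, let $\partial V$ consist of the blocks within distance $D+2$ of both $V$ and its complement.

**Lemma 2.** *Suppose $|\mu-\mu_*|\le C\epsilon$. For all states $\rho,\omega$ and every $V$,*

$$N^3f^{\alpha,\gamma}_\Lambda\le\sum_{B\in V}(f_B+\gamma\nu_B^\alpha)(\rho)+\sum_{B\notin V}(f_B+\gamma\nu_B^\alpha)(\omega)+C\sum_{B\in\partial V}\left[Y^\alpha_B(\rho)+Y^\alpha_B(\omega)+D^{-4}\right].$$

The proof is in Appendix B. The lemma has no error term proportional to the volume of $V$.

### D. Contours

Draw a configuration $s$ of $S^z$ values from the diagonal of $\rho$. Given $s$, *mark* the blocks independently with probabilities

$$\pi_B(s)=\min\left\{1,\ e^{\sqrt\xi\,(y_B-1/60)}\right\}.$$

Give $B$ the label $\sigma_B=0$ if $\bar\eta_B<1/2$, and $\sigma_B=1$ otherwise. Then

$$|\bar\eta_B-\sigma_B|\le27y_B .\tag{10}$$

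If $B$ is unmarked, the blocks of $B^*$ all have $\bar\eta<0.45$ or all have $\bar\eta>0.55$. They therefore share one label.

A *contour* is a connected component of the set of blocks within distance $R$ of a mark. Fix an integer $n$ with $2R\le n\le N/10$. Call a contour *large* if its diameter is at least $n$, and *small* otherwise. Let $\Gamma$ be the set of marked blocks in large contours.

A small contour can be viewed as a subset of $\mathbb Z^3$. Its *filling* is its union with the bounded components of its complement. Two fillings are either nested, or disjoint and nonadjacent. No filling meets a large contour.

We use the fact that the exterior boundary of a finite connected subset of $\mathbb Z^3$ is connected, with adjacency in the maximum norm throughout [15]. The exterior boundary of a filling is unmarked, so it carries a single label. Relabel each maximal filling with this label. This defines labels $\hat\sigma_B$ for $B\notin\Gamma$, which are constant on each connected component of the complement of $\Gamma$.

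We now measure only $\Omega=(\Gamma,\hat\sigma)$. The measurement operators and conditional states are

$$A_\Omega=\sum_s\sqrt{\mathbb P(\Omega|s)}\,|s\rangle\langle s|,\qquad\rho_\Omega=\frac{A_\Omega\rho A_\Omega}{\mathbb P(\Omega)} .$$

The diagonal of $\rho_\Omega$ is the conditional law of $s$ given $\Omega$.

**Lemma 3.** *Let $\rho$ be translation invariant, and put $p_n=\mathbb P(B\in\Gamma)$. Then*

$$\frac{\mathbb E\,\mathcal F(\rho_\Omega)-\mathcal F(\rho)}{|\Lambda|}\le\epsilon p_n+e^{-2n}+N^{-3},\tag{11}$$

$$p_n\le240\,\mathbb E[y_B;\,B\in\Gamma]+e^{-2n}.\tag{12}$$

The proof is in Appendix C.

## IV. Phase Diagrams

### A. Suppression of large contours

We treat zero and finite temperature together. Fix $m\in[\delta,m_*-\delta]$ and a field $\mu$ with $m_-(\mu)\le m\le m_+(\mu)$. Concavity, Eq. (8) at $\mu_*$, and the trial vectors $v^0,v^1$ give

$$3m(\mu_*-\mu)-C\epsilon\le f(\mu)\le3\min\{0,\,m_*(\mu_*-\mu)\}.$$

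Hence, for every state,

$$|\mu-\mu_*|\le C\epsilon,\qquad|f_\Lambda|\le C\epsilon,\qquad f_B\ge\tfrac12X_B-C\epsilon .\tag{13}$$

**Proposition.** *Let $\rho=\rho_N$ be translation-invariant states with $\langle S_i^z\rangle\to m$ and $\mathcal F(\rho)/|\Lambda|\to f(\mu)$. For each $n\ge2R$ and all sufficiently large $N$,*

$$p_n\le e^{-n},\qquad\mathbb E\big[|\bar\eta_B-\hat\sigma_B|;\,B\notin\Gamma\big]\le C\epsilon .\tag{14}$$

*There are also translation-invariant states $\omega_0,\omega_1$ with*

$$\mathcal F(\omega_\alpha)/|\Lambda|\le f_\Lambda+Ce^{-2n},\qquad|\langle S_i^z\rangle_{\omega_\alpha}-\alpha m_*|\le C\sqrt\epsilon .\tag{15}$$

*The constants do not depend on $n$.*

*Proof.* By Eq. (13), $X_B(\rho)\le C\epsilon$ for large $N$. Lemma 1 then gives

$$\langle y_B\rangle\le C\epsilon,\qquad|m-m_*\langle\eta_i\rangle|\le C\sqrt\epsilon .\tag{16}$$

A block is marked with probability at most $120\langle y_B\rangle+e^{-\sqrt\xi/120}$, so $p_n\le C\epsilon$ for every $n$.

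We use induction on $n$. Assume $p_k\le e^{-k}$ for $2R\le k<n$, which is an empty assumption at $n=2R$. Write $p=p_n$. A block lies in a filling with probability at most

$$\sum_{2R\le k<n}(k+1)^3p_k\le\epsilon .$$

With Eqs. (10) and (16), this proves the second bound in Eq. (14).

*Choice of cut.* Write $\mathcal E=N^{-3}\,\mathbb E\sum_B$, with local quantities evaluated in $\rho_\Omega$. Let $d_B$ be the distance from $B$ to $\Gamma$, infinite if $\Gamma$ is empty, and put

$$x_r=\mathcal E[X_B;\,d_B\le r].$$

Apply Eq. (7) to $\rho_\Omega$ and insert it in Eq. (12). After absorbing a term $C\epsilon p$, we obtain

$$p\le Cx_1+Ce^{-2n}.\tag{17}$$

For $r\le R$, the quantity $x_r+p$ is increasing and lies between $p$ and $C\xi^2R^3p$. Put $D'=D+3$. At least $C^{-1}\ln^2\xi$ disjoint intervals of length $2D'$ fit in $[D',R]$. Therefore some deterministic $r\in[2D',R-D']$ satisfies

$$x_{r+D'}-x_{r-D'}\le\frac C{\ln\xi}(x_r+p).\tag{18}$$

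Define the two domains

$$V_\alpha=\{B:\ d_B>r,\ \hat\sigma_B=\alpha\},\qquad\tau_\alpha=\mathbb P(B\in V_\alpha).$$

By translation invariance, $\tau_\alpha$ does not depend on $B$. We have $\mathbb P(d_B\le R)\le CR^3p\le CR^3\epsilon$. Equation (16) and the second bound in Eq. (14) thus imply $\tau_0,\tau_1\ge\delta/3$.

The label $\hat\sigma$ equals $\alpha$ within distance $2D+4$ of any block of $V_\alpha$, because this ball avoids $\Gamma$. Hence each $B\in\partial V_\alpha$ has $\hat\sigma_B=\alpha$ and

$$r-D-2<d_B\le r+D+2 .$$

Such a block lies in a large contour, so its original label $\sigma_B$ is also $\alpha$. Equations (7) and (10) give

$$\mathcal E[Y^\alpha_B;\,\partial V_\alpha]\le C(x_{r+D'}-x_{r-D'})+C\epsilon R^3p .\tag{19}$$

*Gluing.* Choose

$$\gamma=R^4p+e^{-2n}/\epsilon\le1 .$$

Let $\omega_\alpha$ be a translation-invariant equilibrium state of the Hamiltonian (9), and put $\Phi_\alpha=f_\Lambda^{\alpha,\gamma}-f_\Lambda$. The trial vector $v^\alpha$ shows that $f_\Lambda^{\alpha,\gamma}\le C\epsilon$. Equation (13) and the variational principle now give

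$$X_B(\omega_\alpha)\le C\epsilon,\qquad0\le\gamma\,\nu_B^\alpha(\omega_\alpha)\le\Phi_\alpha .\tag{20}$$

Apply Lemma 2 to $\rho_\Omega$, $\omega_\alpha$ and $V_\alpha$, divide by $N^3$, and average over $\Omega$. Since $\omega_\alpha$ does not depend on $\Omega$, its bulk contribution is exactly $(1-\tau_\alpha)f_\Lambda^{\alpha,\gamma}$. Also $\mathcal E[\nu^\alpha_B;V_\alpha]\le C\epsilon$ by the second bound in Eq. (14). Using Eqs. (4) and (18)–(20), and $R^3p/\gamma\le1/R$, we find

$$\tau_\alpha f_\Lambda^{\alpha,\gamma}\le\mathcal E[f_B;V_\alpha]+\frac C{\ln\xi}(x_r+p)+\frac CR\,\Phi_\alpha+Ce^{-2n}.\tag{21}$$

*Energy balance.* For $N$ large enough, depending on $n$, Eq. (11) gives $\mathcal E[f_B]\le f_\Lambda+\epsilon p+2e^{-2n}$. Subtracting the blocks with $d_B\le r$ and using Eq. (13), we obtain

$$\sum_\alpha\mathcal E[f_B;V_\alpha]\le(\tau_0+\tau_1)f_\Lambda-\tfrac12x_r+C\epsilon R^3p+2e^{-2n}.$$

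Summing Eq. (21) over $\alpha$ therefore yields

$$\sum_\alpha\Big(\tau_\alpha-\frac CR\Big)\Phi_\alpha+\tfrac12x_r\le\frac C{\ln\xi}(x_r+p)+Ce^{-2n}.$$

By Eq. (17) and $x_1\le x_r$, the first term on the right can be absorbed. Thus

$$\Phi_0+\Phi_1+p\le Ce^{-2n}.$$

This gives $p\le e^{-n}$ and closes the induction. It also gives the first bound in Eq. (15). Finally, $\nu_B^\alpha(\omega_\alpha)\le\Phi_\alpha/\gamma\le C\epsilon$, so Eqs. (6) and (20) give the second. ∎

### B. Fixed field

Choose $\mu_c$ with $m_-(\mu_c)\le m_*/2\le m_+(\mu_c)$. Take translation-invariant equilibrium states at $\mu_c\pm h_N$, where $h_N\downarrow0$ sufficiently slowly. Their magnetizations tend to $m_\pm(\mu_c)$. Since $\mathcal F$ is convex, a suitable mixture satisfies the hypotheses of the Proposition with $m=m_*/2$.

Use $\omega_\alpha$ as a trial state at another field $\mu$:

$$f_\Lambda(\mu)\le f_\Lambda(\mu_c)+Ce^{-2n}-3(\mu-\mu_c)\langle S_i^z\rangle_{\omega_\alpha}.$$

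Take $\alpha=0$ for $\mu<\mu_c$ and $\alpha=1$ for $\mu>\mu_c$. Let $N\to\infty$, then $n\to\infty$, then $\mu\to\mu_c$, all at fixed $\xi$. The result is

$$m_-(\mu_c)\le C\sqrt\epsilon,\qquad m_+(\mu_c)\ge m_*-C\sqrt\epsilon .\tag{22}$$

This proves the discontinuity, and Eq. (13) locates it. Symmetry and monotonicity give the bound for $0\le\mu<\mu_c$.

For $\mu_*+\sqrt\epsilon\le\mu\le\mu_*+2$, difference quotients of step $\sqrt\epsilon$ in Eq. (8) give $m_\pm(\mu)=\min(1,\mu/2)+O(\sqrt\epsilon)$. Monotonicity, Eq. (22) and $m_\pm\le1$ extend this to all $\mu>\mu_c$. Part (a) follows.

### C. Fixed magnetization

By Eq. (22), every $m\in[\delta,m_*-\delta]$ lies inside the jump. The states in part (b) therefore satisfy $\mathcal F/|\Lambda|\to f(\mu_c)$ at the field $\mu_c$.

This is the standard equivalence of ensembles for a conserved charge. Indeed, the equilibrium states of a large cube just below and above $\mu_c$ are mixtures of states of definite magnetization, with mixing entropy logarithmic in the volume. Tile the torus with these states in proportions that give $m$, and correct the total on a vanishing fraction of the sites.

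If the side of the torus is not a multiple of $L$, restrict the state to the largest cube of side $NL$. Regard that cube as a torus and average over translations. This raises $\mathcal F$ by at most $o(|\Lambda|)$ and changes local expectations by $o(1)$.

The Proposition now applies, and Eq. (16) gives the first claim of (b). Two blocks have the same label $\hat\sigma$ if a shortest path between them avoids $\Gamma$. Averaging over translates of the pair $i,j$ and using Eq. (14), we get

$$\langle(\eta_i-\eta_j)^2\rangle\le C\epsilon+(|i-j|+1)e^{-n}.$$

Letting $N\to\infty$ and then $n\to\infty$ completes the proof of the Theorem. ∎

## V. Discussion and Conclusion

The first bound in (b) is the lever rule: a fraction close to $m/m_*$ of the atoms is in the levels $\pm1$. The second says that two sites at any fixed distance lie in the same phase with high probability. In a homogeneous mixture, or in stripes of fixed period, the average of $\langle(\eta_i-\eta_j)^2\rangle$ over distant $j$ would be $2\langle\eta\rangle(1-\langle\eta\rangle)>\delta^2$. Both are excluded.

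The result has limits. We have not computed $\xi_0$, and our estimates make it very large, so we make no claim at the sodium value $J/K\simeq0.91$. The temperature range extends far above $\Delta$ but does not reach $|J|$. The phases are identified by their level populations, up to small errors. We have not proved exact plateaus at $m=0$ or $m=1$, transverse order in the PM phase, or exact continuity at the PM–FM boundary.

To conclude, the first-order transition and the phase separation predicted in Ref. [2] survive quantum and thermal fluctuations on the three-dimensional lattice at weak spin-dependent exchange. This holds for both small and large $Q/\Delta$, and the mean-field position and height of the jump are asymptotically exact.

## Appendix A: Local Density Matrices

*Path bounds.* A transposition $\Pi_{ij}$ is a product of transpositions along a path from $i$ to $j$, each used at most twice. Since $\|(1-\Pi)\Psi\|^2=2\langle\Psi|1-\Pi|\Psi\rangle$, telescoping and Cauchy–Schwarz give

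$$\langle1-\Pi_{ij}\rangle\le4\,|\text{path}|\sum_{b\in\text{path}}k_b .$$

Use paths that change one coordinate at a time. In a box $U$ with sides at most $l$, each bond lies on at most $Cl^4$ paths. Hence

$$\sum_{i,j\in U}\langle1-\Pi_{ij}\rangle\le Cl^5\sum_{b\subset U}k_b .\tag{A1}$$

Put $t(i,c)=\operatorname{av}_{j\in c}\langle1-\Pi_{ij}\rangle$ and $t(\tilde c,c)=\operatorname{av}_{i\in\tilde c}t(i,c)$. Let $\tilde c$ be a cell touching $c$, and let $F$ be the layer of sites just outside one face of $c$. Then

$$t(\tilde c,c)\le C\ell^{-1}\sum_bk_b,\qquad\sum_{i\in F}t(i,c)\le C\ell\sum_bk_b .\tag{A2}$$

Each bond sum runs over the smallest box containing the sets involved. The first bound follows from Eq. (A1). For the second, start each path in the direction normal to $F$. Each bond is then used at most $\ell^3$ times.

*The estimator.* For distinct sites, $\mathbb E\,\hat\rho_i\otimes\hat\rho_j=\rho_{ij}$. Also $\|\hat\rho_i\|^2=11$, so $\mathbb E\|\hat\rho_c\|^2\le1+10\ell^{-3}$.

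Let $\rho_i^o$ be the state of an unmeasured site $i$, conditioned on outcomes $o$ that determine $\hat\rho_c$. Then

$$Z=\|\hat\rho_c\|^2+1-2\operatorname{Tr}\hat\rho_c\rho_i^o\quad\text{satisfies}\quad\mathbb EZ\le2t(i,c)+10\ell^{-3}.$$

Every rank-one projector $P$ obeys $\|\hat\rho_c-P_c\|\le\|\hat\rho_c-P\|$ and $\|P-P_c\|\le2\|\hat\rho_c-P\|$. Square these and average over the spectral decomposition of $\rho_i^o$. This gives

$$\mathbb E\|\hat\rho_c-P_c\|^2+\mathbb E\operatorname{Tr}\rho_i^o(1-P_c)\le3\,\mathbb EZ\le C[t(i,c)+\ell^{-3}].\tag{A3}$$

For distinct cells, $\mathbb E\operatorname{Tr}\hat\rho_c\hat\rho_{\tilde c}=1-t(c,\tilde c)$. Moreover $|v_c-v_{\tilde c}|\le\|P_c-P_{\tilde c}\|$. With Eq. (A3), this yields

$$\mathbb E\|\hat\rho_c-\hat\rho_{\tilde c}\|^2+\mathbb E|v_c-v_{\tilde c}|^2\le C[t(c,\tilde c)+\ell^{-3}].\tag{A4}$$

Pair the cells of each block into partners $c,c'$ sharing a face, and put $t_B=\operatorname{av}_c t(c,c')+\ell^{-3}$. By Eq. (A2), $t_B\le C\ell^2\xi^{-2}\mathcal K_B+\ell^{-3}$. Equations (4) and (A3) then give

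$$\sqrt{t_B}+t_B\,\xi\ln\xi+\operatorname*{av}_{c\subset B}\mathbb E\|\hat\rho_c-P_c\|\le C\epsilon(1+\mathcal K_B).\tag{A5}$$

*Energy.* Let $b=\{i,j\}\subset c$, and condition on the outcomes in $c'$. By Eq. (A3), the mean trace distance of the two-site state from $P_{c'}\otimes P_{c'}$ is at most $C[t(i,c')+t(j,c')+\ell^{-3}]^{1/2}$. Therefore

$$\sum_{c\subset B}\Big|\sum_{b\subset c}\langle w_b\rangle-3\ell^3\,\mathbb EW_\mu(\psi_{c'})\Big|\le C\epsilon L^3(1+\mathcal K_B).\tag{A6}$$

A block has at most $CL^3/\ell$ bonds between different cells, and each has $\|w_b\|\le C$.

*Entropy.* The estimator $\hat\rho_{c'}$ takes at most $(\ell^3+1)^{12}$ values. Conditioning on it lowers the mean entropy of $c$ by at most $C\ln\ell$. For any one-site state $\varrho$ and rank-one projector $P$, the Gibbs variational principle gives

$$S(\varrho)\le3\ln\ell\,\operatorname{Tr}\varrho(1-P)+2\ell^{-3}.$$

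Subadditivity, Eqs. (A3) and (A5), and $\theta\le\xi$ imply

$$\theta\sum_{c\subset B}S(\rho_c)\le C\epsilon L^3(1+\mathcal K_B).\tag{A7}$$

*Proof of Lemma 1.* Equation (5) follows from Eqs. (A6) and (A7). Equation (6) follows from Eqs. (3) and (A5), since $\hat\rho_c$ is unbiased.

For Eq. (7), put $a_c=\operatorname{Tr}\eta\hat\rho_c$ and average over the cells of $B^*$:

$$\bar a(1-\bar a)=\operatorname*{av}_ca_c(1-a_c)+\tfrac12\operatorname*{av}_{c,\tilde c}(a_c-a_{\tilde c})^2 .$$

The mean of the left side is $\langle\bar\eta_{B^*}(1-\bar\eta_{B^*})\rangle+O(L^{-3})$. The mean of each term on the right is at most $C\sum_{B'\subset B^*}X_{B'}+C\epsilon$. For the first term use Eqs. (3) and (A5). For the second use Eq. (A4) and Eq. (A1) with $U=B^*$. Since $y_B\le2\bar\eta_{B^*}(1-\bar\eta_{B^*})$, the lemma follows. ∎

## Appendix B: Free Energy of a Glued State

*Interpolation bounds.* For a nonnegative unit vector $v$, put $Y(v)=W(v)+|a(v)-\alpha|$. Let $\phi$ be a normalized convex combination of $v^\alpha$ and nonnegative unit vectors $v_1,\dots,v_q$. We claim

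$$Y(\phi)\le C\sum_jY(v_j),\qquad D^{-2}|v-v^\alpha|^2\le CY(v)+D^{-4}.\tag{B1}$$

Before normalization, the combination has norm at least $1/\sqrt3$. Hence $|a(\phi)-\alpha|\le3\max_j|a(v_j)-\alpha|$. For $\alpha=0$, both claims follow from $W\le Ca$ and $|v-v^0|^2\le2a$.

For $\alpha=1$, Eq. (2) gives $W\le g(u)+1-a$ and $g(u)\le W+C(1-a)$. The value $u(\phi)$ lies between the extreme values of $u$ among the combined vectors, because $u$ is monotone in $v_-/v_+$. Convexity of $g$ and $g(m_*)=0$ prove the first claim. The second follows from $|v-v^1|^2\le2(1-a)+|u-m_*|$ and $g(u)\ge(u-m_*)^2$.

By Eq. (A5), we also have

$$\operatorname*{av}_{c\subset B}\mathbb EY(v_c)\le CY_B^\alpha+C\epsilon .\tag{B2}$$

*Freedom to choose phases.* Conjugate each $h_b$ by its own diagonal unitary, and call the sum $H'$. The diagonal is unchanged, and $|H'(s,s')|\le-H(s,s')$ for $s\ne s'$. Expanding in the off-diagonal terms gives the diamagnetic inequality

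$$\operatorname{Tr}e^{-H'/\theta}\le\operatorname{Tr}e^{-H/\theta}.$$

The same holds with the term in Eq. (9) added. Thus a trial state for any such Hamiltonian bounds $f_\Lambda^{\alpha,\gamma}$ from above. The case $\theta=0$ follows by a limit. We may choose the state and the unitaries at random and average the resulting bounds.

*The trial state.* We construct it on $V$ from $\rho$. The same construction is made independently on the complement from $\omega$, and we take the tensor product.

For a site $i$ of $V$, let $d_i$ be its lattice distance to the complement. Choose $j$ uniformly from $\{0,\dots,L/\ell-1\}$. The collar

$$G=\{i\in V:\ d_i\le DL+j\ell\}$$

is a union of cells. Measure its spins as in Sec. III B, and keep the conditional state on $V\setminus G$.

For $i\in G$, let $\bar v_i$ be the average of the $v_c$ with $c\subset G$, weighted by $\max\{0,1-\operatorname{dist}(i,c)/\ell\}$. Prepare site $i$ in the unit vector

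$$\phi_i\propto\chi_i\bar v_i+(1-\chi_i)v^\alpha,\qquad\chi_i=\min\Big\{1,\frac{d_i-1}{DL-1}\Big\}.$$

All changes take place in $\partial V$. We show that each of the following five contributions raises the mean free energy by at most $CL^3\sum_{B\in\partial V}(Y_B^\alpha+D^{-4})$. Note that $\epsilon\le D^{-4}$.

**1. Removed terms.** The exchange terms and the terms proportional to $\gamma$ are nonnegative. Since $W_\mu\ge-C\epsilon$, Eq. (A6) and the remark after it bound the sum of the removed $w_b$ below by $-C\epsilon L^3\sum_{\partial V}(1+\mathcal K_B)$. Terms inside $V\setminus G$ keep their mean value.

**2. Terms inside $G$.** A bond $\{i,i'\}$ has energy at most $2\xi^2|\phi_i-\phi_{i'}|^2+W(\phi_i)+C\epsilon$. If $i\in c$, then

$$|\phi_i-\phi_{i'}|\le C\sum_{\tilde c}\left[\frac{|v_{\tilde c}-v_c|}\ell+\frac{|v_{\tilde c}-v^\alpha|}{DL}\right],$$

where $\tilde c$ runs over $c$ and the cells of $G$ touching it. By Eqs. (A2) and (A4), the first part contributes at most $CL^3\sum_{\partial V}(\mathcal K_B+\xi^2\ell^{-5})$. Equations (B1) and (B2) bound the second part, the terms $W(\phi_i)$, and the terms proportional to $\gamma$.

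**3. Bonds from $i\in V\setminus G$ to $i'\in c\subset G$.** On such a bond, conjugate $h_{ii'}$ by the diagonal unitary at $i'$ that maps $v_c$ to $\psi_c$. Since $\chi_{i'}=1$, the bond energy is at most

$$2\xi^2\operatorname{Tr}\rho_i^o(1-P_c)+C\xi^2\sum_{\tilde c}|v_{\tilde c}-v_c|^2+C .$$

By Eqs. (A2)–(A4), one cell face costs on average at most

$$C\Big[\xi^2\ell\sum_bk_b+\xi^2\ell^{-1}+\ell^2\Big],$$

where the sum runs over the cube of side $3\ell$ centered on $c$. A given face occurs for at most one value of $j$, hence with probability at most $\ell/L$. The total is at most

$$CL^3\sum_{\partial V}\left[\ell^2\xi^{-1}\mathcal K_B+\xi\ell^{-3}+\xi^{-1}\right],$$

which suffices by Eq. (4).

**4. Bonds between $V$ and its complement.** Both ends are in the state $v^\alpha$, so each bond has energy $O(\epsilon)$.

**5. Entropy.** Measuring $G$ cannot decrease the conditional entropy of $V\setminus G$. The mean entropy of the new state on $V$ is therefore at least $S(\rho_V)-S(\rho_G)$. Strong subadditivity [16] gives

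$$S(\rho_V)\ge\sum_{B\in V}S(B\,|\,\text{earlier blocks}),$$

and Eq. (A7) bounds $\theta S(\rho_G)$.

Adding the contributions from both sides proves Lemma 2. ∎

## Appendix C: Cost of Measuring Contours

*Counting.* The marks in a contour are connected by steps of length at most $2R+1$. There are at most $(CR^3)^q$ such connected sets of $q$ blocks containing a given block. A large contour has at least $n/3R$ marks, and

$$\sum_{q\ge n/3R}(CR^3)^qe^{-qR^2}\le e^{-2n}.\tag{C1}$$

Call a mark *spurious* if $y_B<1/120$. Given $s$, the probability that at least half of $q$ specified blocks carry spurious marks is at most $2^qe^{-q\sqrt\xi/240}\le e^{-qR^2}$. By Eq. (C1), large contours with at least half their marks spurious contribute at most $e^{-2n}$ to $p_n$. In every other large contour, the mean of $y_B$ over the marks is at least $1/240$. This proves Eq. (12).

*Energy.* Let $s,s'$ differ only on a bond $b$, and put $\pi_B^+=\max\{\pi_B(s),\pi_B(s')\}$. The marking probabilities differ only at the at most 54 blocks for which $B^*$ meets $b$. There, $\pi_B^+/\pi_B\le\exp(\sqrt\xi L^{-3})$. Couple the markings for $\pi(s)$ and $\pi^+$ through the same uniform random variables, so that the second only adds marks.

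Suppose that no added mark lies in a large contour of the second marking. Then $\Gamma$ is unchanged, and each old filling is contained in a new one. Every component of the complement of $\Gamma$ contains a block outside all new fillings. At that block, both versions of $\hat\sigma$ equal $\sigma$. Hence $\Omega$ is unchanged.

The total variation distance between the two laws of $\Omega$ is therefore at most

$$\sum_B\Big(1-\frac{\pi_B(s)}{\pi_B^+}\Big)\,\mathbb P^+(B\in\Gamma).$$

The same bound holds for $s'$, because $s$ and $s'$ give the same labels to all blocks left unmarked under $\pi^+$. Also, the likelihood ratio of the $\pi^+$ marking to either original marking is at most 2. Thus

$$1-\sum_\Omega\sqrt{\mathbb P(\Omega|s)\mathbb P(\Omega|s')}\le\frac{C\sqrt\xi}{L^3}\sum_{B:\,B^*\cap b\ne\emptyset}\min\{\mathbb P(B\in\Gamma|s),\mathbb P(B\in\Gamma|s')\}.$$

The averaged measurement multiplies $\rho(s,s')$ by the sum over $\Omega$ on the left. We have $2|\rho(s,s')|\le\rho(s,s)+\rho(s',s')$ and $\|h_b\|\le C\xi^2$. The mean energy per bond therefore changes by at most

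$$C\xi^{5/2}L^{-3}p_n\le C\xi^{-1/2}p_n .$$

*Entropy.* The map $\rho\mapsto\sum_\Omega A_\Omega\rho A_\Omega$ is unital, so it does not decrease entropy. It follows that $\mathbb ES(\rho_\Omega)\ge S(\rho)-\mathsf H(\Omega)$, where $\mathsf H$ is the Shannon entropy.

The complement of $\Gamma$ has $n_\Gamma\le1+26|\Gamma|$ components. Give each possible $\Omega$ the weight $e^{-R^2|\Gamma|}2^{-n_\Gamma}$. Decompose $\Gamma$ into the sets of marks of its contours. By Eq. (C1), the weights sum to at most $\exp(N^3e^{-2n})$. Gibbs' inequality then gives

$$\mathsf H(\Omega)\le CR^2N^3p_n+N^3e^{-2n}+\ln2 .$$

Since $\theta L^{-3}\le\xi^{-2}$, the energy and entropy bounds together prove Eq. (11). ∎
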